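\documentclass[12pt, leqno]{amsart}

\usepackage{amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cO{{\mathcal O}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fm{\mathfrak{m}}
\newcommand\aff{{\rm aff}}
\newcommand\ant{{\rm ant}}
\newcommand\charac{{\rm char}}
\newcommand\gp{{\rm gp}}
\newcommand\id{{\rm id}}
\newcommand\red{{\rm red}}
\newcommand\Aut{{\rm Aut}}
\newcommand\End{{\rm End}}
\newcommand\GL{{\rm GL}}
\newcommand\Lie{{\rm Lie}}
\newcommand\Spec{{\rm Spec}}

\numberwithin{equation}{section}

\title[Characters and automorphisms]
{Isotropy characters and automorphisms of almost homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


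\begin{document}

\begin{abstract}
Let $X$ be a normal projective variety on which a connected linear
algebraic group has an open orbit. We give a short proof, uniform in
the characteristic, of Brion's theorem that $\Aut(X)$ is a linear
algebraic group. It compares an ample line bundle with its pull-backs
by means of a character of the isotropy group, and requires neither
the Tits fibration nor big line bundles. We also shorten the deduction
that $\pi_0\,\Aut(X)$ is arithmetic when the acting group is not
assumed linear.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

Let $k$ be an algebraically closed field and $X$ a projective variety
over $k$. The automorphisms of $X$ form a smooth group scheme
$\Aut(X)$, whose neutral component $\Aut^0(X)$ is an algebraic group.
The discrete quotient $\pi_0\,\Aut(X)$ may be infinite, as for the
square of an elliptic curve, and need not even be finitely generated
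(see \cite{Lesieutre}).

The situation is much better when $X$ is \emph{almost homogeneous}
under a smooth connected algebraic group $G$, that is, when $G$ acts
on $X$ with an open orbit. The main purpose of this note is to give
a new proof of the following result of Brion \cite[Thm.~1]{Br18}.

\begin{thm}\label{thm:lin}
If a normal projective variety $X$ is almost homogeneous under
a linear algebraic group, then $\Aut(X)$ is a linear algebraic group.
\end{thm}

For compact K\"ahler manifolds, the theorem is due to Fu and Zhang
\cite[Thm.~1.2]{FZ}, who use the Tits fibration to show that $-K_X$
is big. Brion constructs a version of this fibration in every
characteristic. After resolving it and blowing up the boundary of the
open orbit, he obtains an invariant big line bundle. He also proves,
by a further blowing-up and a degree estimate on the Chow variety,
that the stabilizer of a big line bundle is linear algebraic.
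The relative version in \cite{Br19} follows the same strategy,
and we know of no earlier proof along other lines.

We work with an ample line bundle $L$ on $X$ itself. On the open orbit
of $\Aut^0(X)$, a power of $L$ is given by a character of the isotropy
group. This character has only finitely many conjugates under the
automorphisms that fix the base point, because distinct characters are
linearly independent. For $\sigma$ in a subgroup of finite index,
we may thus write $\sigma^*L \simeq L(D)$, where $D$ is a
$\sigma$-invariant divisor supported on the boundary. Then $L(nD)$ is
ample for all $n \in \bZ$, and hence $D$ is numerically trivial.
So this subgroup preserves a polarization, which suffices.

The individual tools are classical. In particular, the observation
that an ample class cannot move linearly under the powers of an
automorphism is familiar from the study of unipotent actions on
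numerical classes (see e.g.~\cite{Keeler}). As in \cite{Br18},
we begin by passing to $\Aut^0(X)$ and to the stabilizer of a point.
For the linearity of $\Aut^0(X)$, we use a variant of the argument of
\cite[Lem.~5]{Br19}.

From Theorem \ref{thm:lin}, Brion derives a result for arbitrary
groups \cite[Thm.~3]{Br18}. Let $G_{\aff}$ be the largest smooth
connected affine normal subgroup of $G$, and let
$\Aut^{G_{\aff}}_{\gp}(G)$ consist of the group automorphisms of $G$
which restrict to the identity on $G_{\aff}$.

\begin{thm}\label{thm:ari}
If a normal projective variety $X$ is almost homogeneous under a smooth
connected algebraic group $G \subset \Aut(X)$, then $\pi_0\,\Aut(X)$
is arithmetic. If moreover $\charac(k) > 0$, then it is commensurable
with $\Aut^{G_{\aff}}_{\gp}(G)$.
\end{thm}

We include this deduction as a supplement, in Section \ref{sec:ari}.
There we follow the outline of \cite[Sec.~5]{Br18}, but do without
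the quotients by Frobenius kernels, the classification of anti-affine
groups by duality, and the period lattices.

\section{Some preliminary results}
\label{sec:prel}

Throughout, $k$ is algebraically closed of any characteristic.
A \emph{variety} is an integral separated $k$-scheme of finite type,
and an \emph{algebraic group} is a $k$-group scheme of finite type.
Points and group elements are $k$-rational unless otherwise stated.
For a projective scheme $X$, we write $\Aut(X)$ for the reduced
subscheme of the automorphism group scheme.

We will use three textbook facts about a smooth connected algebraic
group $G$.

\begin{enumerate}

\item[(A)] $G$ is an extension of an abelian variety by a smooth
connected linear algebraic group $G_{\aff}$ (Chevalley's theorem,
see \cite{Conrad}).

\item[(B)] If $G$ is linear and acts on a normal projective variety,
then every line bundle on that variety has a $G$-linearizable positive
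power (see \cite[Cor.~1.6]{MFK}).

\item[(C)] If $G$ acts transitively on a variety, and $H$ is the
scheme-theoretic stabilizer of a point $x$, then every $G$-linearized
line bundle $L$ on that variety is isomorphic to $G \times^H L_x$
(by descent along the $H$-torsor $G \to G \cdot x$). So $L$ is
determined by the character through which $H$ acts on the fiber $L_x$.

\end{enumerate}

The next two lemmas are well known too; see
e.g.~\cite[Prop.~2.2]{Lieberman} for the K\"ahler analogue of the first,
and \cite[p.~154]{Matsumura} for the second. We recall their proofs.

\begin{lemma}\label{lem:pol}
Let $L$ be an ample line bundle on a projective scheme $X$.
The automorphisms $\sigma$ such that $\sigma^*L$ is numerically
equivalent to $L$ lie in finitely many components of $\Aut(X)$.
\end{lemma}

\begin{proof}
Taking graphs identifies the automorphism group scheme with an open
subscheme of the Hilbert scheme of $X \times X$, and the part of the
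latter with a given Hilbert polynomial is projective (see \cite{Gro61}).
The Euler characteristic of a line bundle only depends on its numerical
class (see \cite[Thm.~9.6.3]{FGA}). So the graphs under consideration
all have the same Hilbert polynomial relative to $L \boxtimes L$, namely,
$\chi(X,(L \otimes \sigma^*L)^{\otimes n}) = \chi(X,L^{\otimes 2n})$.
\end{proof}

\begin{lemma}\label{lem:jet}
Let $H$ be an algebraic group acting faithfully on a variety $X$ and
fixing a point $x$. Then the representation
$H \to \GL(\cO_{X,x}/\fm_x^n)$ is a closed immersion for $n \gg 0$.
In particular, $H$ is affine.
\end{lemma}

\begin{proof}
The kernels of these representations form a decreasing sequence of
closed subgroup schemes, which is eventually equal to some $K$.
The action and the projection $K \times X \to X$ agree on
$K \times \Spec(\cO_{X,x}/\fm_x^n)$ for all $n$. Since $X$ is integral
and $\bigcap_n \fm_x^n = 0$, this family of subschemes is schematically
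dense in $K \times X$. Hence $K$ acts trivially, and so $K$ is trivial.
\end{proof}

Our finiteness argument rests on the following elementary observation.

\begin{lemma}\label{lem:char}
Let $V$ be a finite-dimensional vector space, $H \subset \GL(V)$ a closed
subgroup scheme, and $\lambda$ a character of $H$. Then there are only
finitely many characters $h \mapsto \lambda(\sigma h \sigma^{-1})$,
where $\sigma \in \GL(V)$ normalizes $H$.
\end{lemma}

\begin{proof}
Extend $\lambda$ to a regular function on $\GL(V)$, of the form
$P/\det^r$ with $P$ a polynomial on $\End(V)$. Conjugation preserves
$\det$ and the degree of $P$, so our characters span a
finite-dimensional subspace of $\cO(H)$. But distinct characters are
linearly independent in $\cO(H)$ (see \cite[\S 2.2]{Waterhouse}).
\end{proof}

\section{Proof of Theorem \ref{thm:lin}}
\label{sec:lin}

Let $G := \Aut^0(X)$. By assumption, $G$ contains a smooth connected
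linear subgroup $G_1$ with an open orbit $G_1 \cdot x$. Then
$X_0 := G \cdot x$ is the unique open $G$-orbit. As $G$ is normal in
$\Aut(X)$, every automorphism preserves $X_0$. Therefore,
\begin{equation}\label{eqn:frattini}
\Aut(X) = G \cdot \Gamma,
\end{equation}
where $\Gamma$ denotes the group of automorphisms that fix $x$.
Let $H$ be the scheme-theoretic stabilizer of $x$ in $G$. By Lemma
\ref{lem:jet}, we may view $H$ as a closed subgroup scheme of $\GL(V)$,
where $V := \cO_{X,x}/\fm_x^m$ for some large $m$. The group $\Gamma$
acts on $V$ as well, and normalizes $H$.

We first check that $G$ is linear. The affine groups $G_1$ and $H$ have
finite images in the abelian variety $G/G_{\aff}$. Also, $G_1 \cdot H$
is dense in $G$, being the preimage of the open set $G_1 \cdot x$ under
the orbit map. So $G/G_{\aff}$ is trivial.

By (B), we may now choose an ample $G$-linearized line bundle $L$
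on $X$. Let $\lambda$ be the character of $H$ in $L_x$, and let
$\Gamma' \subset \Gamma$ be the subgroup of those automorphisms which
fix $\lambda$ and preserve each irreducible component of
$X \setminus X_0$. By Lemma \ref{lem:char}, $\Gamma'$ has finite index
in $\Gamma$.

Let $\sigma \in \Gamma'$. We linearize $\sigma^*L$ by letting $g \in G$
act via
\[ \sigma g \sigma^{-1} : \ (\sigma^*L)_y = L_{\sigma(y)}
\longrightarrow L_{\sigma(g \cdot y)} = (\sigma^*L)_{g \cdot y}. \]
The character of $H$ in $(\sigma^*L)_x$ is then
$h \mapsto \lambda(\sigma h \sigma^{-1})$, which equals $\lambda$.
So $\sigma^*L$ and $L$ are isomorphic over $X_0$, by (C).
In other words,
\[ \sigma^*L \simeq L(D) \]
for a Cartier divisor $D$ supported in $X \setminus X_0$. As $X$ is
normal, $D$ is an integral combination of irreducible components of
$X \setminus X_0$, and hence $\sigma^*D = D$. It follows that
\[ (\sigma^n)^*L \simeq L(nD) \quad \text{for all } n \in \bZ. \]
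These line bundles are all ample. For any irreducible curve
$C \subset X$, we thus have $L \cdot C + n \, (D \cdot C) > 0$ for all
$n \in \bZ$, which forces $D \cdot C = 0$. Hence $\sigma^*L$ is
numerically equivalent to $L$.

By Lemma \ref{lem:pol}, the image of $\Gamma'$ in $\pi_0\,\Aut(X)$ is
finite. So is the image of $\Gamma$, which is the whole of
$\pi_0\,\Aut(X)$ by (\ref{eqn:frattini}). Since $\Aut^0(X)$ is linear,
Theorem \ref{thm:lin} is proved. \qed

\medskip

For use in the next section, we note that normality can be dropped.

\begin{corollary}\label{cor:scheme}
Let $Y$ be a projective scheme such that each irreducible component
of $Y_{\red}$ is almost homogeneous under a linear algebraic group.
Then $\Aut(Y)$ is a linear algebraic group.
\end{corollary}

\begin{proof}
The smooth group scheme $\Aut(Y)$ acts on the normalization
$\coprod_i Y_i$ of $Y_{\red}$, and Theorem \ref{thm:lin} applies to
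each $Y_i$. So a subgroup of finite index acts via
$\prod_i \Aut^0(Y_i)$. This subgroup fixes the numerical classes of line
bundles on each $Y_i$, and hence on $Y$, since every irreducible curve
in $Y$ is the image of a curve in some $Y_i$. By Lemma \ref{lem:pol},
$\Aut(Y)$ is an algebraic group. It is linear, because
$\Aut^0(Y) \to \prod_i \Aut^0(Y_i)$ is injective on the points of a
subgroup complementary to an affine kernel, as we now make precise.
Let $F$ be the reduced neutral component of the kernel; it suffices
to show that $F$ is affine. Since $F$ acts trivially on $Y_{\red}$,
it fixes every point $y \in Y$ and acts linearly on each
$\cO_{Y,y}/\fm_y^n$. An element of $F$ acting trivially on all these
spaces is the identity, by Krull's theorem. As $F$ is noetherian, the
direct sum of finitely many of these representations has a finite
kernel. Thus $F$ is affine.
\end{proof}

\section{Proof of Theorem \ref{thm:ari}}
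\label{sec:ari}

A group is \emph{arithmetic} if it is isomorphic to a subgroup of finite
index of the integer points of a linear algebraic group over $\bQ$.
Two groups are \emph{commensurable} if they have isomorphic subgroups
of finite index.

Let $Z := G_{\ant}$ be the largest subgroup scheme of $G$ such that
$\cO(Z) = k$. We write $Z$ additively, and set $S := Z_{\aff}$ and
$R := \End_{\gp}(Z)$. We need the following facts, for which we refer
to \cite{Br09}. The group $Z$ is smooth, connected and central in $G$,
and $G = G_{\aff} \cdot Z$. The ring $R$ is a free $\bZ$-module of
finite rank. Multiplication by any $n \geq 1$ is an isogeny of $Z$,
so that $nS = S$. Finally, $S$ is a torus if $\charac(k) > 0$.

For an affine subgroup scheme $K \subset Z$ containing $S$, set
\[ U(K) := \{ \gamma \in R^{\times} ~\vert~ \gamma\vert_K = \id \}. \]
As $G = G_{\aff} \cdot Z$, restriction to $Z$ gives an isomorphism
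\begin{equation}\label{eqn:res}
\Aut^{G_{\aff}}_{\gp}(G) \simeq U(Z \cap G_{\aff}).
\end{equation}

\begin{lemma}\label{lem:index}
The subgroup $U(K)$ has finite index in $U(S)$.
\end{lemma}

\begin{proof}
Since $K/S$ is finite, we have $nK \subset S$ for some $n \geq 1$.
The elements of $U(S)$ of the form $1 + n\delta$, where $\delta \in R$,
form a subgroup of finite index. They satisfy
$\delta(S) = \delta(nS) = 0$, hence $n\delta(K) = 0$. So they lie
in $U(K)$.
\end{proof}

We will also use the following argument, which is the last step in
R\'emond's proof of \cite[Lem.~5.4]{Br18}. View $R^{\times}$ as the
group of integer points of the algebraic $\bQ$-group of units of
$R \otimes \bQ$. Suppose that a subgroup $J \subset R^{\times}$ is cut
out by polynomial equations over some field of characteristic $0$.
The Zariski closure of $J$ is defined over $\bQ$ and satisfies these
equations, so its group of integer points is $J$. Consequently, if
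$I \subset R^{\times}$ is a subgroup such that $I \cap J$ has finite
index in both $I$ and $J$, then $I$ has finite index in the integer
points of its own Zariski closure, and hence is arithmetic.

The next two paragraphs follow \cite[Lem.~5.1, Lem.~5.2]{Br18}.
Let $Z' := \Aut^0(X)_{\ant}$ and $G' := G \cdot Z'$; then $G$ is normal
in $G'$. Let $H' \subset G'$ be the stabilizer of a point of the open
$G$-orbit. As in Section \ref{sec:lin}, $H'$ is affine and $G \cdot H'$
is dense in $G'$. So $G'/G$ is affine, and $Z'$ maps trivially to it.
Thus $Z' = Z$. In particular, $Z$ is normal in $\Aut(X)$ and central in
$\Aut^0(X)$, and conjugation defines a homomorphism
\[ \rho : \Pi := \pi_0\,\Aut(X) \longrightarrow R^{\times}. \]
We denote its image by $I$.

By \cite[Thm.~3]{Br10}, the Albanese morphism of $X$ is an equivariant
morphism $f : X \to G/P$, where $P \supset G_{\aff}$ is a subgroup
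scheme such that $P/G_{\aff}$ is finite. We have $G/P = Z/K$ with
$K := Z \cap P$. Let $Y$ be the scheme-theoretic fiber of $f$ at the
origin. The action map $Z \times Y \to X$ is a $K$-torsor, being a base
change of $Z \to Z/K$; since $Z$ is commutative, it follows that $K$
acts faithfully on $Y$. Likewise, $G \times Y \to X$ is flat, so the
open $G$-orbit meets $Y$ in a dense subset. This subset is an orbit of
$P$, hence a finite union of orbits of $G_{\aff}$. By Corollary
\ref{cor:scheme}, $\Aut(Y)$ is a linear algebraic group. So are its
closed subgroups $N$ and $C$, consisting of the elements which
normalize, resp.~centralize $K$; we give them the reduced structure.

Let $\Sigma$ be the group of automorphisms of $X$ which preserve $Y$.
Every automorphism permutes the fibers of $f$, and $Z$ does so
transitively; hence $\Sigma$ maps onto $\Pi$. Also, $\Sigma$ normalizes
$K$, the stabilizer of $Y$ in $Z$. The map
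$\sigma \mapsto (\rho(\sigma), \sigma\vert_Y)$ is an isomorphism
\[ \Sigma \simeq \{ (\gamma,v) \in R^{\times} \times N ~\vert~
\gamma\vert_K \text{ is the conjugation by } v \}, \]
since for any such pair, $\gamma \times v$ descends from $Z \times Y$
to $X$. The kernel of $\Sigma \to I$ is thus $C$. It acts algebraically
on $X$ by descent, so $C^0$ maps trivially to $\Pi$. Therefore, $\rho$
has a finite kernel. Note also that the pairs with $v \in N^0$ form a
subgroup of finite index of $\Sigma$, and that $N^0$ normalizes
$S = K^0_{\red}$.

We claim that \emph{$I$ is arithmetic, and $\rho$ is injective on a
subgroup $\Pi' \subset \Pi$ of finite index}. Granting this, we may take
$\Pi'$ normal. Then $\Pi$ embeds with finite index in
$I \times \Pi/\Pi'$, and hence is arithmetic.

Assume first that $\charac(k) > 0$. By rigidity, $N^0$ centralizes the
torus $S$, so $I \cap U(S)$ has finite index in $I$. Also,
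$\gamma \mapsto (\gamma,\id)$ yields a section of $\rho$ over $U(K)$.
By Lemma \ref{lem:index}, $U(K)$ has finite index in both $I$ and $U(S)$,
and we may take for $\Pi'$ its image under that section. In view of
(\ref{eqn:res}) and Lemma \ref{lem:index} again, $\Pi$ is commensurable
with $\Aut^{G_{\aff}}_{\gp}(G)$. Next, let $\fa \subset R$ be the ideal
of endomorphisms that vanish on $S$. As $S$ is divisible, $R/\fa$ is
torsion-free. So $U(S) = R^{\times} \cap (1 + \fa)$ is cut out by affine
linear equations over $\bQ$, and $I$ is arithmetic.

Assume now that $\charac(k) = 0$. Let $M \subset \GL(\Lie\,S)$ be the
image of $N^0$, a closed subgroup, and set
\[ J := \{ \gamma \in R^{\times} ~\vert~
d\gamma\vert_{\Lie\,S} \in M \}. \]
Since $\gamma \mapsto d\gamma$ is $\bZ$-linear on $R$, the subgroup $J$
is cut out by polynomial equations over $k$. The pairs with $v \in N^0$
map to $J$, so $I \cap J$ has finite index in $I$. Conversely, choose
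$n \geq 1$ such that $nK \subset S$. Then $K = S + K[n]$, where the
$n$-torsion subgroup $K[n]$ is finite. Let $\gamma \in J \cap (1 + nR)$,
and let $v \in N^0$ act on $\Lie\,S$ as $\gamma$ does. Then $\gamma$ and
the conjugation by $v$ agree on the connected group $S$, and both are
trivial on $K[n]$. Thus $\gamma \in I$. So $I \cap J$ has finite index
in $J$ as well, and $I$ is arithmetic.

In particular, $I$ is finitely generated (see \cite{BHC}), and hence so
is $\Sigma/C^0$, an extension of $I$ by the finite group $C/C^0$. Also,
$\Sigma/C^0 \subset R^{\times} \times N/C^0$ is linear over $k$. By
Selberg's lemma (see \cite{Alperin}), a finitely generated linear group
in characteristic $0$ has a torsion-free subgroup of finite index.
Such a subgroup of $\Sigma/C^0$ maps injectively to $I$, and we may take
for $\Pi'$ its image in $\Pi$. This proves the claim, and Theorem
\ref{thm:ari}. \qed

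\begin{remark}
Lemma \ref{lem:index} also shortens Brion's proof of
\cite[Thm.~2]{Br18}: a smooth connected group $G \subset \Aut(X)$,
where $X$ is any normal projective variety, has infinite index if
$\Aut^{G_{\aff}}_{\gp}(G)$ is infinite. Indeed, \cite[Thm.~2]{Br10}
provides a $Z$-equivariant morphism $X \to Z/K$ for some affine
$K \supset S$. As above, the pairs $(\gamma,\id)$ with $\gamma \in U(K)$
define automorphisms of $X$. These lie in distinct cosets of $G$, since
$G$ centralizes $Z$. Moreover, $U(K)$ is infinite by (\ref{eqn:res}) and
Lemma \ref{lem:index}.
\end{remark}

\begin{thebibliography}{MFK94}

\bibitem[Al87]{Alperin}
R.~C.~Alperin, \emph{An elementary account of Selberg's lemma},
Enseign. Math. (2) \textbf{33} (1987), 269--273.

\bibitem[BH62]{BHC}
A.~Borel, Harish-Chandra, \emph{Arithmetic subgroups of algebraic
groups}, Ann. of Math. (2) \textbf{75} (1962), 485--535.

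\bibitem[Br09]{Br09}
M.~Brion, \emph{Anti-affine algebraic groups},
J. Algebra \textbf{321} (2009), 934--952.

\bibitem[Br10]{Br10}
M.~Brion, \emph{Some basic results on actions of nonaffine algebraic
groups}, in: Symmetry and spaces, 1--20, Progr. Math. \textbf{278},
Birkh\"auser, 2010.

\bibitem[Br18]{Br18}
M.~Brion, \emph{Automorphism groups of almost homogeneous varieties},
arXiv:1810.09115.

\bibitem[Br19]{Br19}
M.~Brion, \emph{Some automorphism groups are linear algebraic},
arXiv:1912.06985.

\bibitem[Co02]{Conrad}
B.~Conrad, \emph{A modern proof of Chevalley's theorem on algebraic
groups}, J. Ramanujan Math. Soc. \textbf{17} (2002), 1--18.

\bibitem[FGA05]{FGA}
B.~Fantechi, L.~G\"ottsche, L.~Illusie, S.~Kleiman, N.~Nitsure,
A.~Vistoli, \emph{Fundamental algebraic geometry: Grothendieck's FGA
explained}, Math. Surveys Monogr. \textbf{123}, Amer. Math. Soc., 2005.

\bibitem[FZ13]{FZ}
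B.~Fu, D.-Q.~Zhang, \emph{A characterization of compact complex tori
via automorphism groups}, Math. Ann. \textbf{357} (2013), 961--968.

\bibitem[Gr61]{Gro61}
A.~Grothendieck, \emph{Techniques de construction et th\'eor\`emes
d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert},
S\'eminaire Bourbaki, Exp.~221 (1960/61).

\bibitem[Ke00]{Keeler}
D.~S.~Keeler, \emph{Criteria for $\sigma$-ampleness},
J. Amer. Math. Soc. \textbf{13} (2000), 517--532.

\bibitem[Le18]{Lesieutre}
J.~Lesieutre, \emph{A projective variety with discrete, non-finitely
generated automorphism group}, Invent. Math. \textbf{212} (2018),
189--211.

\bibitem[Li78]{Lieberman}
D.~I.~Lieberman, \emph{Compactness of the Chow scheme: applications to
automorphisms and deformations of K\"ahler manifolds},
Lecture Notes in Math. \textbf{670}, 140--186, Springer, 1978.

\bibitem[Ma63]{Matsumura}
H.~Matsumura, \emph{On algebraic groups of birational transformations},
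Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. (8)
\textbf{34} (1963), 151--155.

\bibitem[MFK94]{MFK}
D.~Mumford, J.~Fogarty, F.~Kirwan, \emph{Geometric invariant theory},
third edition, Springer, 1994.

\bibitem[Wa79]{Waterhouse}
W.~C.~Waterhouse, \emph{Introduction to affine group schemes},
Grad. Texts in Math. \textbf{66}, Springer, 1979.

\end{thebibliography}

\end{document}
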